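\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\bU}{\mathbf U}
\newcommand{\step}[2]{\medskip\noindent\underline{\textbf{STEP (#1):}} \textit{#2}}

\begin{document}

\title{Sharp Flutter Threshold and Convergence to Limit Cycles for a Nonlinear Compressible Flow Structure PDE Interaction with Material Derivative}
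\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three dimensional compressible Navier--Stokes equations, with adiabatic exponent $\gamma>3/2$, in a moving domain whose lid contains a clamped nonlinear plate with no mechanical damping. The gas slips along the walls and is driven at speed $c$, either along a periodic channel or around a cylindrical cavity. Linearization about this ambient flow gives the flow structure model with material derivative. For every $c$, and all data with too little energy for the plate to reach the bottom, we construct global weak solutions of the full free boundary problem. We prove that \emph{every} weak solution converges to a single travelling or rotating wave. When the flat plate is in equilibrium, we find the exact flutter speed $c_*$, which depends on the plate alone. For $c<c_*$ all these solutions return to the flat state exponentially fast. For $c>c_*$, in a deep enough container, the flat state is nonlinearly unstable and every solution of negative energy converges to a nonstationary time periodic oscillation. For the Berger plate this convergence is exponential.

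\vskip.3cm\noindent\textbf{Key terms:} Flow-structure interaction, compressible flows, free boundary, material derivative, flutter, limit cycle
\end{abstract}

\section{Introduction}

A gas that streams past a thin elastic wall can damp the vibrations of the wall or sustain them. The second possibility, flutter, is a central concern of aeroelasticity. One expects a critical flow speed below which disturbances die out, and above which the wall settles into a periodic oscillation whose amplitude is fixed by its nonlinear stiffness. For viscous compressible flow, the stability theory has been developed mostly for linearized equations and slow ambient flow. Here we prove the expected picture for the nonlinear free boundary problem, with large data and at any speed, in two symmetric configurations.

The model is as follows. Write $x=(y,x_3)$ with $y=(y_1,y_2)$. The container is $\cO=\Sigma\times(-h,0)$, and the plate occupies a part $\Omega$ of its lid.

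\begin{condition}\label{geo}
The cross section $\Sigma$, the plate $\Omega$ and a planar field $k$ are of one of two types.
\begin{itemize}
\item Channel: $\Sigma=(\mathbb R/\ell_1\mathbb Z)\times(\mathbb R/\ell_2\mathbb Z)$, $\Omega=(\mathbb R/\ell_1\mathbb Z)\times(0,\ell)$ with $\ell<\ell_2$, and $k=(1,0)$.
\item Cavity: $\Omega\Subset\Sigma$ are discs centered at the origin, and $k=(-y_2,y_1)$.
\end{itemize}
\end{condition}

The ambient field is $\bU=c\,(k,0)$ with $c\ge0$. We write $\partial_k=k\cdot\nabla$, and $\cR_\theta$ for the group of rigid motions generated by $k$. The displacement $w$ is extended by zero to $\Sigma$, and the gas fills $\cO_w=\{x:y\in\Sigma,\ -h<x_3<w(t,y)\}$. Its density $\rho$ and velocity $u$ solve
\begin{align}
&\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0\ \text{ in }\cO_w\\
(\rho u)_t+\dv(\rho u\otimes u)-\dv\sigma(u)+\eta u+\nabla p(\rho)=\eta\bU+\rho\,\bU\cdot\nabla\bU\ \text{ in }\cO_w\\
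\sigma(u)\mathbf n\cdot\boldsymbol\tau=0\ \text{ on }\partial\cO_w,\text{ for all tangent vectors }\boldsymbol\tau\\
u\cdot\mathbf n=0\ \text{ on the rigid walls}\\
u\cdot(-\nabla w,1)=w_t\ \text{ on the plate}
\end{array}\right.\label{1}\\
&\left\{\begin{array}{l}
w_{tt}+\Delta^2w+f(w)=\big[p(\rho)-\sigma(u)\mathbf n\cdot\mathbf n\big]_{x_3=w}-p_*\ \text{ in }\Omega\\
w=0,\ \nabla w=0\ \text{ on }\partial\Omega.
\end{array}\right.\label{2}
\end{align}
Here $\mathbf n$ is the outer unit normal, $p(\rho)=\rho^\gamma$ with $\gamma>3/2$, and $p_*=p(\rho_*)>0$ is the outside pressure. The stress is $\sigma(u)=2\nu\epsilon(u)+\lambda(\dv u)I$, where $\epsilon(u)$ is the symmetric gradient, $\nu>0$ and $\lambda\ge0$. The constant $\eta>0$ is a drag coefficient. The force on the right of $(\ref{1})_2$ is the one that makes the \emph{flat state} $(\rho_*,\bU,0)$ an equilibrium. In the channel it is the constant force $\eta ce_1$.

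\begin{remark}
Linearizing (\ref{1})--(\ref{2}) at the flat state gives the interface condition $u\cdot\mathbf n=w_t+\bU\cdot\nabla w$. Up to constants and the lower order term $u\cdot\nabla\bU$, the linearized system is the material derivative model of \cite{AGW2}. The constraint that defines the invariant hyperplane in \cite{G2} is the linearization of the requirement that the total mass be $\rho_*|\cO|$.
\end{remark}

\begin{condition}\label{nl}
There is a symmetric, $\cR_\theta$-invariant, four-linear form $\mathfrak q$ on $H_0^2(\Omega)$ such that $(f(z),\zeta)=\mathfrak q(z,z,z,\zeta)$,
\[
|\mathfrak q(\zeta_1,\zeta_2,\zeta_3,\zeta_4)|\le C\|\Delta\zeta_1\|\,\|\Delta\zeta_2\|\,\|\Delta\zeta_3\|\,\|\zeta_4\|,\qquad \Pi(z):=\tfrac14\mathfrak q(z,z,z,z)>0\ \text{ for }z\neq0 .
\]
\end{condition}

The Berger force $f(z)=-\beta\|\nabla z\|^2\Delta z$, $\beta>0$, satisfies this condition in both geometries. The von Karman force satisfies it in the cavity, by the symmetry of the bracket and the $W^{2,\infty}$ bound for the Airy function \cite[Section 1.4]{CL}. The critical speed will be
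\begin{equation}\label{cstar}
c_*=\min\big\{\|\Delta\zeta\|:\ \zeta\in H_0^2(\Omega),\ \|\partial_k\zeta\|=1\big\}>0 .
\end{equation}

\subsection{Literature}

Chueshov \cite{Ch} coupled a nonlinear plate to the compressible Navier--Stokes equations linearized at rest, and obtained a global attractor. Avalos, Geredeli and Webster admitted an ambient field $\bU\ne0$ \cite{AGW1} and then introduced the material derivative coupling \cite{AGW2}. Exponential stability without that coupling is studied in \cite{AG,G1}. For a variant of the model that includes it, Geredeli proved that the semigroup is bounded on a hyperplane \cite{G2}, and then that it is strongly stable \cite{G3}. Both results require $\bU$ to be small. The paper \cite{G2} is our starting point. For inviscid potential flow, see \cite{CLW,LW}.

For the nonlinear compressible free boundary problem, weak solutions were constructed by Breit and Schwarzacher \cite{BS} and by Trifunovi\'c and Wang \cite{TW}. The closest existence result is that of Liu, Mitra and Ne\v casov\'a \cite{LMN}, who treat slip conditions and a linear plate, with $\gamma>12/7$ when the plate is undamped. Steady flows past a stiff plate are constructed in \cite{MNPWT}. Small global strong solutions are obtained in \cite{MT} for a damped plate, and decay for small data in an incompressible model in \cite{BKLM}. In a fixed domain, weak solutions are known to decay exponentially \cite{FZZ,PS,KPX,SX}.

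Bonheure, Galdi and Gazzola \cite{BGG} obtain flow induced oscillations of a spring mounted rigid body by local Hopf bifurcation, under spectral hypotheses. In the applied literature it is well understood that dissipation in the fluid can amplify a wall wave that is slower than the flow; see Benjamin \cite{Be} and Hosaka and Crandall \cite{HC}. That is the mechanism at work here. We are not aware of a published result that determines the long time behavior of large weak solutions of a compressible fluid--plate free boundary problem, even for $\bU=0$.

\subsection{Challenges encountered and Novelty}

\noindent\textbf{(a)} \textit{The material derivative.} The physical energy is not monotone. In the frame of the ambient flow, however, $w_t+\bU\cdot\nabla w$ becomes a time derivative, and there is a decreasing energy at every speed. Its potential part loses positivity exactly at $c=c_*$. Its critical points are waves that travel with the flow.

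\medskip\noindent\textbf{(b)} \textit{No damping on the plate.} Viscosity controls only velocities. We recover the density and the displacement with two multipliers, which are nonlinear counterparts of the multiplier $\nabla\psi(p,w)$ in \cite{Ch,G2}. The first is a Bogovskii multiplier, as in \cite{FZZ,PS}. The second is the gradient of the potential energy, as in Haraux and Jendoubi \cite{HJ}. The \L ojasiewicz--Simon inequality then selects one wave, including its phase.

\medskip\noindent\textbf{(c)} \textit{A rough moving boundary.} An $H^2$ graph need not be Lipschitz. We flatten it by mollifying at a scale proportional to the depth, a device going back to Ne\v cas and to Kenig and Stein. The unbounded part of the slope is controlled by the gradient of the potential energy, so the roughness does not affect the rate of decay.

\medskip\noindent\textbf{(d)} \textit{Slip.} Tangential test fields act on the plate through inner variations. We obtain the slip condition, and the energy inequality between almost any two times, from strong convergence of the plate energy. The construction combines the scheme of \cite{FNP} with boundary penalization as in \cite{FKNNS,LMN}.

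\subsection{Notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$ or $L^2(\Sigma)$, and $\|\cdot\|_q$ for the spatial $L^q$ norm on the domain of the function. The space $L^pX$ consists of $X$-valued $L^p$ functions of time, on bounded intervals. The operator $A=\Delta^2:H_0^2(\Omega)\to H^{-2}(\Omega)$ is the clamped biharmonic operator, and $q'$ is the exponent conjugate to $q$. Since $\gamma>3/2$, we can fix $q_0\in[4,6)$ and $q_1\in[2,\infty)$ with $1/\gamma+2/q_0+1/q_1\le1$.

\subsection{Plan of the paper}

Section 2 introduces the moving frame, the weak solutions and the estimates on the moving domain. Section 3 states and proves the main theorem. The Appendix records the known results that we use.

\section{Functional Setting and Preliminaries}

Let $\cR_\theta$ act on $x$ through $y$. Set $z(t,y)=w(t,\cR_{ct}y)$ and $v(t,x)=(\nabla\cR_{ct})^{-1}(u-\bU)(t,\cR_{ct}x)$. We also replace $\rho(t,x)$ by $\rho(t,\cR_{ct}x)$. Since $\sigma(\bU)=0$, the system becomes
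\begin{equation}\label{mov}
\left\{\begin{array}{l}
\rho_t+\dv(\rho v)=0,\qquad(\rho v)_t+\dv(\rho v\otimes v)-\dv\sigma(v)+\eta v+2\rho v\cdot\nabla\bU+\nabla p=0\ \text{ in }\cO_z,\\[1mm]
v\cdot N=z_t\ \text{ on the graph of }z,\qquad N=(-\nabla z,1),\\[1mm]
z_{tt}-2c\,\partial_kz_t+c^2\partial_k^2z+\Delta^2z+f(z)=[p-\sigma(v)\mathbf n\cdot\mathbf n]_{x_3=z}-p_* ,
\end{array}\right.
\end{equation}
with the other boundary conditions unchanged. The terms $2\rho v\cdot\nabla\bU$ and $2c\,\partial_kz_t$ are skew and do no work.

Let $M>0$ be the total mass, $V(z)=|\cO_z|$ and $\rho_z=M/V(z)$. Let $H(\rho)=\rho^\gamma/(\gamma-1)$ and $H(\rho|\varrho)=H(\rho)-H(\varrho)-H'(\varrho)(\rho-\varrho)$. Define
\begin{equation}\label{W}
W(z)=\tfrac12\|\Delta z\|^2-\tfrac12c^2\|\partial_kz\|^2+\Pi(z)+\Gamma(V(z)),\qquad\Gamma(V)=\int_{|\cO|}^V\big(p_*-p(M/s)\big)\,ds .
\end{equation}
The function $\Gamma$ is convex and bounded below. The energy is $E=K+P+W(z)$ and the dissipation is $D$, where
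\[
K=\tfrac12\int_{\cO_z}\rho|v|^2+\tfrac12\|z_t\|^2,\qquad P=\int_{\cO_z}H(\rho|\rho_z),\qquad D=\int_{\cO_z}\big(\sigma(v):\epsilon(v)+\eta|v|^2\big).
\]
Up to a constant, $P+\Gamma(V)=\int H(\rho)+p_*V$, so smooth solutions satisfy $E'=-D$. The contact level is
\[
E_*=\inf\{W(z):z\in H_0^2(\Omega),\ \min z=-h\}.
\]
For $d>0$, let $\cK_d$ be the convex set of $z\in H_0^2(\Omega)$ with $\|\Delta z\|\le1/d$ and $z\ge-h+d$.

\begin{lemma}\label{pot}
\textbf{(i)} We have $\frac12\|\Delta z\|^2-\frac12c^2\|\partial_kz\|^2+\Pi(z)\ge\frac14\|\Delta z\|^2-C$. If $E_1<E_*$, then $\{z\ge-h:W(z)\le E_1\}\subset\cK_d$ for some $d>0$.

\noindent\textbf{(ii)} Write $W'(z)=Az+g(z)$ and $G(z)=\|\Delta A^{-1}W'(z)\|$. On $\cK_d$,
\begin{equation}\label{g}
\|g(z)\|\le C,\qquad\|g(z)-g(\tilde z)\|_{H^{-2}}\le C\|z-\tilde z\| .
\end{equation}
Every sequence in $\cK_d$ with $G(z_n)\to0$ has a subsequence that converges in $H_0^2$ to a critical point.
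\end{lemma}

\begin{proof}
By the symmetry of $\mathfrak q$, the functional $\Pi$ is $L^2$-continuous on bounded sets of $H_0^2$. If the inequality in (i) failed, there would be $z_n$ with $\frac14\|\Delta z_n\|^2+\Pi(z_n)+n\le\frac12c^2\|\partial_kz_n\|^2$. Then $z_n/\|\partial_kz_n\|$ would have a weak limit point $\zeta$ with $\|\partial_k\zeta\|=1$ and $\Pi(\zeta)=0$, which is impossible. The sublevel set in (i) is therefore weakly compact, hence compact in $C(\overline\Sigma)$. None of its elements touches $-h$, which proves (i).

We have $g(z)=c^2\partial_k^2z+f(z)+p_*-p(\rho_z)$, so (\ref{g}) follows from Condition \ref{nl}. The last claim follows from (\ref{g}) and $z=A^{-1}W'(z)-A^{-1}g(z)$.
\end{proof}

\emph{Finite energy data} consist of $z_0\in H_0^2(\Omega)$ with $z_0>-h$, of $z_1\in L^2(\Omega)$, of $0\le\rho_0\in L^\gamma(\cO_{z_0})$ with mass $M$, and of $v_0$ with $\rho_0|v_0|^2\in L^1$. Their energy is denoted by $E_0$. Introduce the forms
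\begin{align*}
\cF(\varphi)&=\int_{\cO_z}\Big(\rho v\cdot\varphi_t+\rho v\otimes v:\nabla\varphi+p(\rho)\dv\varphi-\sigma(v):\nabla\varphi-(\eta v+2\rho v\cdot\nabla\bU)\cdot\varphi\Big),\\
\cS(\zeta)&=(z_t,\zeta_t)-2c(z_t,\partial_k\zeta)-(\Delta z,\Delta\zeta)+c^2(\partial_kz,\partial_k\zeta)-(f(z)+p_*,\zeta).
\end{align*}

\begin{definition}\label{def}
A weak solution on $(0,\infty)$ is a triple $(\rho,v,z)$ with the following properties.

\smallskip\noindent\textbf{(W.i)} $z\in L^\infty H_0^2$, $z_t\in L^\infty L^2$, $z>-h$, $z(0)=z_0$, $0\le\rho\in L^\infty L^\gamma$, $\rho|v|^2\in L^\infty L^1$, $\epsilon(v)\in L^2L^2$, and $v\in L^2W^{1,r}(\cO_z)$ for all $r<2$. In the sense of traces, $v\cdot N=z_t$ on the graph and $v\cdot\mathbf n=0$ on the other walls.

\smallskip\noindent\textbf{(W.ii)} For all Lipschitz $\vartheta(t,x)$ with compact support in $t>0$,
\[
\int_0^\infty\!\!\int_{\cO_z}\Big(b(\rho)(\vartheta_t+v\cdot\nabla\vartheta)+(b(\rho)-\rho b'(\rho))\,\vartheta\dv v\Big)=0 .
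\]
This holds for $b(\rho)=\rho$, with initial value $\rho_0$, and for $b\in C^1[0,\infty)$ with $b(0)=0$ and $b'$ compactly supported.

\smallskip\noindent\textbf{(W.iii)} Let $\varphi(t,x)$ be Lipschitz, zero for large $t$, and tangent to the bottom and the side wall. Suppose $\varphi=(X(t,y),\psi(t,y))$ near the graph of $z$, where $X,\psi$ are smooth, $\psi$ is supported in $\Omega$, and $X$ is parallel to $k$ near $\partial\Omega$. Then, with $\zeta=\varphi\cdot N=\psi-X\cdot\nabla z$,
\begin{equation}\label{mom}
\int_0^\infty\big(\cF(\varphi)+\cS(\zeta)\big)\,dt=-\int\rho_0v_0\cdot\varphi(0)-(z_1,\zeta(0)).
\end{equation}
In $\cS(\zeta)$, the expression $(e,X\cdot\nabla e)$ for $e=z_t$ or $e=\Delta z$ means $-\frac12\int e^2\dv X$.

\smallskip\noindent\textbf{(W.iv)} $E(t)+\int_s^tD\le E(s)$ for a.e. $t>s$, both for a.e. $s>0$ and for $s=0$ with $E(0)=E_0$.
\end{definition}

For smooth functions, integration by parts shows that (\ref{mom}) is equivalent to the momentum equation, the plate equation and the vanishing of the tangential stress. If $E_0\le E_1<E_*$, then (W.iv) and Lemma \ref{pot} give
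\begin{equation}\label{bd}
z(t)\in\cK_d,\qquad\|\rho(t)\|_\gamma+K(t)+P(t)\le C .
\end{equation}
In what follows, constants may depend on $E_1$, $M$ and $d$.

We now flatten the domain. Let $m\ge0$ be a smooth radial mollifier supported in the unit disc of $\mathbb R^2$, and $m_r=r^{-2}m(\cdot/r)$. For a small $\kappa>0$ and $(y,s)\in\cO$, put
\[
(\Lambda\zeta)(y,s)=(1+s/h)\,(m_{\kappa|s|}*\zeta)(y),\qquad\Phi(y,s)=(y,\,s+\Lambda z),\qquad J=1+\partial_s\Lambda z .
\]

\begin{lemma}\label{flat}
For $q<\infty$ in (\ref{L1}), and $2\le a\le q<3a/2$ in (\ref{L2}),
\begin{gather}
\|\Lambda\zeta\|_\infty+\|\partial_s\Lambda\zeta\|_\infty+\|s\nabla^2\Lambda\zeta\|_\infty+\|\nabla\Lambda\zeta\|_q\le C\|\Delta\zeta\|,\qquad\|\nabla\Lambda\zeta\|_\infty\le C\|\zeta\|_{W^{1,\infty}},\label{L1}\\
\|\Lambda\zeta\|_q+\|s\nabla\Lambda\zeta\|_q\le C\|\zeta\|_a.\label{L2}
\end{gather}
If $\kappa=\kappa(d)$ is small and $z\in\cK_d$, then $C^{-1}\le J\le C$ and $\Phi$ is a diffeomorphism of $\cO$ onto $\cO_z$.
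\end{lemma}

\begin{proof}
Let $Z(y,r)=m_r*\zeta$, and let $\langle\cdot\rangle_r$ denote the average over the disc of radius $r$ about $y$. For derivatives in $(y,r)$,
\[
|Z|+r|\nabla Z|\le C\langle|\zeta|\rangle_r,\qquad|\nabla Z|\le C\langle|\nabla\zeta|\rangle_r,\qquad|\nabla^2Z|\le C\langle|\nabla^2\zeta|\rangle_r\le Cr^{-1}\|\Delta\zeta\| .
\]
Since $m$ has zero first moment, Poincar\'e's inequality gives
\[
|\partial_rZ|\le C\big\langle|\nabla\zeta-\langle\nabla\zeta\rangle_r|\big\rangle_r\le C_0\|\Delta\zeta\| .
\]
These bounds and $H^2\subset W^{1,q}$ prove (\ref{L1}). By Young's inequality, $\|\langle|\zeta|\rangle_r\|_q\le Cr^{2/q-2/a}\|\zeta\|_a$. The $q$-th power of this bound is integrable at $r=0$ if $q<3a/2$, which proves (\ref{L2}). Finally, $J\ge d/h-C_0\kappa/d$, and $\Phi$ maps each vertical segment of $\cO$ onto that of $\cO_z$.
\end{proof}

Write $\hat e=e\circ\Phi$. The matrices $\nabla\Phi$ and $(\nabla\Phi)^{-1}$ are bounded by $C\omega$, where $\omega=1+|\nabla\Lambda z|$ is bounded in every $L^q$ with $q<\infty$. Thus $e$ and $\hat e$ have comparable $L^q$ norms, and passing between them loses an arbitrarily small amount of integrability of the gradient. Traces of $e$ are those of $\hat e$. Time derivatives are related by $\widehat{e_t}=\partial_t\hat e-J^{-1}(\Lambda z_t)\partial_s\hat e$.

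For $\xi\in W_0^{1,q}(\cO)$, define the Piola transform $\varphi=\cP\xi$ by $\hat\varphi=J^{-1}(\nabla\Phi)\xi$. Put $\xi^\sharp=|\nabla\xi|+|\xi|/|s|$, so that $\|\xi^\sharp\|_q\le C\|\nabla\xi\|_q$ by Hardy's inequality. The chain rule and the bound $|\nabla^2\Phi|\le C/|s|$ give
\begin{equation}\label{piola}
\begin{gathered}
\widehat{\dv\varphi}=J^{-1}\dv\xi,\qquad|\hat\varphi|\le C\omega|\xi|,\qquad|\widehat{\nabla\varphi}|\le C\omega^2\xi^\sharp,\\
|\widehat{\varphi_t}|\le C\omega\big(|\xi_t|+(|\Lambda z_t|+|s\nabla\Lambda z_t|)\,\xi^\sharp\big).
\end{gathered}
\end{equation}
Below, $\cB$ is the Bogovskii operator of Lemma \ref{bog}, with its bump function $\chi_0$.

\begin{lemma}\label{korn}
Let $z\in\cK_d$ and $v\in W^{1,r}(\cO_z)$ for all $r<2$. Then, for $r<2$, $q<6$ and $a<4$,
\[
\|v\|_{W^{1,r}}+\|v\|_q+\|v\cdot N\|_{L^a(\Sigma)}\le CD^{1/2}.
\]
The set of all traces $v\cdot N$ with $z\in\cK_d$ and $D\le1$ is relatively compact in $L^2(\Sigma)$.
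\end{lemma}

\begin{proof}
Let $e\in C_c^\infty(\cO_z)$ and $\varphi=\cP\cB(J\hat e)\in C_c^\infty(\cO_z)$. Then $\dv\varphi=e-e_0\int e$, where $\hat e_0=\chi_0/J$. The function $e_0$ has compact support and bounded gradient. Since $r'>2$, (\ref{piola}) gives $\|\nabla\varphi\|_2\le C\|e\|_{r'}$. The identity $\partial_j\partial_lv_i=\partial_j\epsilon_{il}+\partial_l\epsilon_{ij}-\partial_i\epsilon_{jl}$ yields
\[
\Big|\int e\,\partial_lv_i\Big|\le C\|\epsilon(v)\|_2\|\nabla\varphi\|_2+\|e\|_1\Big|\int v_i\,\partial_le_0\Big|\le CD^{1/2}\|e\|_{r'} .
\]
This bounds $\nabla v$ in $L^r$. The other claims follow from the Sobolev and compact trace embeddings for $\hat v$ on $\cO$, because $N$ stays in a compact subset of every $L^q(\Sigma)$ with $q<\infty$.
\end{proof}

By Lemma \ref{korn} and H\"older's inequality, a weak solution satisfying (\ref{bd}) obeys
\begin{gather}
K+\|z_t\|_a^2+\|\Lambda z_t\|_q^2+\|s\nabla\Lambda z_t\|_q^2\le CD\qquad(a<4,\ q<6),\label{KD}\\
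\Big|\cF(\varphi)-\int p\dv\varphi\Big|\le CD^{1/2}\big(\|\varphi_t\|_{q_0}+\|\varphi\|_{q_0}+\|\nabla\varphi\|_2\big)+CD\|\nabla\varphi\|_{q_1}.\label{F}
\end{gather}
The next lemma shows that our multipliers are legitimate test functions.

\begin{lemma}\label{test}
Assume (W.i), (\ref{bd}), and (W.iii) for $X=0$. Then (\ref{mom}) holds for the following pairs, where $\psi$, $e$ and $F$ have compact support in $t>0$.

\smallskip\noindent\textbf{(i)} $\hat\varphi=(\Lambda\psi+e)e_3$ and $\zeta=\psi$. Here $\psi\in L^\infty H_0^2$, $\psi_t\in L^2L^a$ for all $a<4$, and $e$ is Lipschitz on $(0,\infty)\times\cO$ and vanishes at $s=0$ and $s=-h$.

\smallskip\noindent\textbf{(ii)} $\varphi=\cP\cB F$ and $\zeta=0$. Here $F\in L^\infty((0,\infty)\times\cO)$ and $F_t\in L^2(W^{1,q'}(\cO))'$ for all $q<6$.
\end{lemma}

\begin{proof}
By (\ref{F}), identity (\ref{mom}) passes to weak-$*$ limits of pairs for which $\varphi$ is bounded in $L^\infty W^{1,q_1}$, $\dv\varphi$ in $L^\infty$, $\varphi_t$ in $L^2L^{q_0}$, $\zeta$ in $L^\infty H_0^2$ and $\zeta_t$ in $L^2L^2$. The approximations below obey these bounds by (\ref{L1})--(\ref{KD}).

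For (i), mollify $\psi$ in time and then approximate it in space. This reduces the claim to smooth $\psi$ with compact support in $\Omega$. Then $\Lambda\psi+e-\psi$ is Lipschitz and vanishes at $s=0$. Let $\chi_n(s)$ vanish near $0$ and equal $1$ for $s<-1/n$, with $|\chi_n'|\le Cn$. The fields $\hat\varphi_n=\big(\psi+\chi_n(\Lambda\psi+e-\psi)\big)e_3$ are uniformly Lipschitz. Each $\varphi_n$ is admissible in (W.iii), since $\Phi$ is bi-Lipschitz in $(t,y,s)$ away from $s=0$.

For (ii), mollify $F$ in time, and then cut it off and mollify it in space. This gives $F_n\in C_c^\infty((0,\infty)\times\cO)$ tending to $F$ and bounded in the stated spaces. The fields $\cP\cB F_n$ are Lipschitz with compact support in the fluid region, and their divergences are uniformly bounded.
\end{proof}

\section{Global Existence and Long Time Behavior}

Every critical point $z_\infty>-h$ of $W$ gives an exact solution of (\ref{1})--(\ref{2}),
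\[
\rho_\infty=\rho_{z_\infty},\qquad u_\infty=\bU,\qquad w_\infty(t,y)=z_\infty(\cR_{-ct}y).
\]
We call it the \emph{wave} with profile $z_\infty$. It is periodic in time, and it is stationary only if $c\,\partial_kz_\infty=0$. In the original variables, the squared distance of a solution from this wave is
\[
\cD(t)=\int_{\cO_{w(t)}}\big(\rho|u-\bU|^2+H(\rho|\rho_\infty)\big)+\|\Delta(w-w_\infty)\|^2+\|\partial_t(w-w_\infty)\|^2 .
\]

\begin{theorem}\label{main}
Let Conditions \ref{geo} and \ref{nl} hold, let $\gamma>3/2$ and $c\ge0$, and consider finite energy data with $E_0<E_*$.

\smallskip\noindent\textbf{(i)} There is a weak solution on $(0,\infty)$.

\smallskip\noindent\textbf{(ii)} Every weak solution converges to a single wave: there are $z_\infty$ and $C,a>0$ such that $\cD(t)\le C(1+t)^{-a}$ for a.e. $t$.

\smallskip\noindent Assume in addition that $M=\rho_*|\cO|$, and let $c_*$ be given by (\ref{cstar}).

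\smallskip\noindent\textbf{(iii)} If $c\le c_*$, then $E_*>0$ and the limit is the flat state. If $c<c_*$ and $E_0\le E_1<E_*$, then $\cD(t)\le CE_0e^{-at}$ for a.e. $t$, where $C,a>0$ depend on the solution only through $E_1$.

\smallskip\noindent\textbf{(iv)} Let $c>c_*$ and $E_*>0$. There is $e_*>0$ such that every weak solution with $E_0<0$ converges to a nonstationary periodic wave with $\|\partial_tw_\infty\|^2\ge e_*$. Data with $E_0<0$ exist arbitrarily close to the flat state in $C^\infty$. In particular, the flat state is nonlinearly unstable.

\smallskip\noindent\textbf{(v)} For the Berger plate the convergence in (iv) is exponential, and $\rho_\infty=\rho_*$. The profile solves
\begin{equation}\label{eig}
\Delta^2z_\infty+c^2\partial_k^2z_\infty=\mu\Delta z_\infty,\qquad\beta\|\nabla z_\infty\|^2=\mu>0 .
\end{equation}
The largest eigenvalue $\mu_1$ of this problem lies between two positive multiples of $c^2-c_*^2$. If $E_0$ is close enough to $\min W=-\mu_1^2/(4\beta)$, then $\mu=\mu_1$.
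\end{theorem}

\begin{remark}
The speed $c_*$ does not depend on the viscosities, the drag, the pressure law or the depth. If $M=\rho_*|\cO|$, then $\Gamma\ge0$, and Lemma \ref{pot}(i) shows that $E_*\to\infty$ as $h\to\infty$. So, for any given speed, the theorem covers any bounded range of energies once the container is deep enough. The proof uses the symmetry in Condition \ref{geo} and perfect slip. We make no claim for other ambient fields, or about uniqueness of weak solutions.
\end{remark}

Parts (ii)--(v) hold for all weak solutions, however they are constructed. We prove them first.

\subsection{Dissipativity of a Modified Energy}

Fix a weak solution with $E_0\le E_1<E_*$. Write $G=G(z(t))$ and $Y^2=D+P+G^2$.

\begin{lemma}\label{diss}
There is a function $I(t)$ with $|I|\le C(K+P+G^2)$ such that, for all small $\tau>0$, the function $L=E+\tau I$ satisfies
\begin{equation}\label{Lyap}
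L'\le-C^{-1}\tau\,Y^2\quad\text{in the sense of distributions on }(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=A^{-1}W'(z)=z+A^{-1}g(z)$, so that $\|\Delta\psi\|=G\le C$. By (\ref{g}) and elliptic regularity, $z-\psi$ is bounded in $H^4\cap H_0^2\subset W^{1,\infty}$, and $\|\Delta(\psi_t-z_t)\|\le C\|z_t\|$. Hence
\begin{equation}\label{om}
\omega\le C+|\nabla\Lambda\psi|,\qquad\|\psi_t\|_a\le CD^{1/2}\quad(a<4).
\end{equation}

\step{D-I}{The density.} Let $b(\rho)=\rho/(1+\rho)$, which is allowed in (W.ii) by dominated convergence. Let $\bar b(t)$ be the mean of $b(\rho)$ over $\cO_z$, and define $\varrho(t)$ by $b(\varrho)=\bar b$. Jensen's inequality gives $\varrho\le\rho_z$. By (\ref{bd}), half of the mass lies in a set $\{\rho\le C\}$, so $\varrho\ge C^{-1}$.

For $\varrho$ in a compact subset of $(0,\infty)$, both $H(\rho|\varrho)$ and $(p(\rho)-p(\varrho))(b(\rho)-b(\varrho))$ are comparable to $(\rho-\varrho)^2$ for bounded $\rho$ and to $\rho^\gamma$ for large $\rho$. Also $\int H(\rho|\varrho)=P+VH(\rho_z|\varrho)\ge P$. Therefore
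\begin{equation}\label{coer}
\int p(\rho)\big(b(\rho)-\bar b\big)\ge C^{-1}P,\qquad\|b(\rho)-\bar b\|_2+\|p(\rho)-p(\rho_z)\|_1\le CP^{1/2}.
\end{equation}
For the second bound we used $\|b(\rho)-\bar b\|_2\le\|b(\rho)-b(\rho_z)\|_2$ and $P\le C$.

Set $F=J(b(\hat\rho)-\bar b)$, which is bounded and has mean zero on $\cO$. Let $\hat\vartheta$ be smooth on $(0,\infty)\times\overline\cO$ with compact support in time. Use $\hat\vartheta(t,y,\min(s,-1/n))$ in (W.ii) and let $n\to\infty$. This gives, as functionals on $W^{1,q'}(\cO)$,
\[
\big\langle\partial_t(Jb(\hat\rho)),\hat\vartheta\big\rangle=\int_\cO Jb(\hat\rho)\,(\nabla\Phi)^{-1}\big(\hat v-(\Lambda z_t)e_3\big)\cdot\nabla\hat\vartheta+\int_\cO J\,(b-\hat\rho b')(\hat\rho)\,\widehat{\dv v}\;\hat\vartheta .
\]
Moreover $\langle J_t,\hat\vartheta\rangle=\int_\Sigma z_t\,\hat\vartheta|_{s=0}-\int_\cO(\Lambda z_t)\partial_s\hat\vartheta$. For $q<6$, the space $W^{1,q'}(\cO)$ embeds in $L^2(\cO)$ and has traces in $L^{a'}(\Sigma)$ for some $a<4$. By Lemma \ref{korn} and (\ref{KD}), both functionals have norm at most $CD^{1/2}$. Taking $\hat\vartheta=1$ shows that $|\bar b'|\le CD^{1/2}$. Hence $\xi=\cB F$ satisfies
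\[
\|\xi\|_{W^{1,q}}\le C\ \ (q<\infty),\qquad\|\xi\|_{H^1}\le CP^{1/2},\qquad\|\xi_t\|_q\le CD^{1/2}\ \ (q<6).
\]

Let $\varphi_1=\cP\xi$. By (\ref{piola}), $\dv\varphi_1=b(\rho)-\bar b$, and
\[
\|\nabla\varphi_1\|_{q_1}\le C,\qquad\|\varphi_1\|_{q_0}\le CP^{1/2},\qquad\|\partial_t\varphi_1\|_{q_0}\le CD^{1/2}.
\]
The weight $\omega$ is unbounded, but (\ref{om}) and (\ref{L1}) give
\[
\|\nabla\varphi_1\|_2\le C\|\xi^\sharp\|_2+C\|\nabla\Lambda\psi\|_8^2\,\|\xi^\sharp\|_4\le C(P^{1/2}+G).
\]
Put $I_1=\int\rho v\cdot\varphi_1$, so that $|I_1|\le CK^{1/2}P^{1/2}$. Apply Lemma \ref{test}(ii) to $F$ times a function of $t$. By (\ref{F}) and (\ref{coer}),
\begin{equation}\label{I1}
I_1'=\cF(\varphi_1)\ge C^{-1}P-CD-CD^{1/2}(P^{1/2}+G).
\end{equation}

\step{D-II}{The plate.} Let $\hat\varphi_2=(\Lambda\psi)e_3$. By Lemma \ref{flat}, (\ref{KD}) and (\ref{om}),
\[
\|\varphi_2\|_\infty+\|\dv\varphi_2\|_\infty+\|\nabla\varphi_2\|_{q_1}\le CG,\qquad\|\partial_t\varphi_2\|_{q_0}\le CD^{1/2},\qquad\int_{\cO_z}\dv\varphi_2=\int_\Omega\psi .
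\]
Put $I_2=\int\rho v\cdot\varphi_2+(z_t,\psi)$, so that $|I_2|\le CK^{1/2}G$. By Lemma \ref{test}(i), $I_2'=\cF(\varphi_2)+\cS(\psi)$. The last three terms of $\cS(\psi)$ and $\int p(\rho_z)\dv\varphi_2$ add up to $-\langle W'(z),\psi\rangle=-G^2$. We bound the other terms by (\ref{F}), (\ref{om}) and (\ref{coer}), and obtain
\begin{equation}\label{I2}
I_2'\le-G^2+CGP^{1/2}+CD+CD^{1/2}G .
\end{equation}

Let $I=\tau_1I_2-I_1$ with $\tau_1>0$ small and fixed. By (\ref{I1}), (\ref{I2}) and Young's inequality, $I'\le-C^{-1}(P+G^2)+CD$. Since $E'\le-D$, we obtain (\ref{Lyap}).
\end{proof}

\subsection{Convergence to a Single Wave}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $\tau$. After a change on a null set, $L$ is nonincreasing and bounded below. Let $E_\infty$ be its limit and $\ell=L-E_\infty$. By (\ref{Lyap}) and (\ref{KD}),
\begin{equation}\label{ell}
\int_t^\infty Y^2\le C\ell(t),\qquad|L-W(z)|+|L-E|\le CY^2 .
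\end{equation}

The functional $W$ is analytic, and $W''=A+g'$ with $g'$ compact from $H_0^2$ to $H^{-2}$. So Lemma \ref{LS} applies at each critical point. By Lemma \ref{pot}(ii), the critical points in $\cK_d$ at level $E_\infty$ form a compact set. Cover it by finitely many neighborhoods from Lemma \ref{LS}. Outside their union, Lemma \ref{pot}(ii) shows that $G$ is bounded below whenever $W$ is close to $E_\infty$. Thus there are $\theta\in(0,\frac12]$ and $\delta_0\in(0,1)$ such that
\[
|W(z)-E_\infty|^{1-\theta}\le CG(z)\qquad\text{for }z\in\cK_d\text{ with }|W(z)-E_\infty|\le\delta_0 .
\]
For large $t$ we have $\ell\le\delta_0/2$. If $Y(t)$ is small, this inequality and (\ref{ell}) give $\ell^{1-\theta}\le CY$. If $Y(t)$ is not small, the same bound is trivial. So, for a.e. large $t$,
\[
\ell'\le-C^{-1}Y\ell^{1-\theta}\qquad\text{and}\qquad\ell'\le-C^{-1}\ell^{2-2\theta}.
\]
Since $\ell$ is monotone, we may integrate these inequalities. The first gives $\int_t^\infty Y\le C\ell(t)^\theta$. The second shows that $\ell$ decays algebraically, and exponentially if $\theta=\frac12$. (If $\ell$ reaches zero, then $Y=0$ afterwards and the conclusions are clear.)

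As $\|z_t\|\le CY$, the function $z(t)$ has a limit $z_\infty$ in $L^2$, and $\|z(t)-z_\infty\|\le C\ell(t)^\theta$. Choose $t_n\to\infty$ with $Y(t_n)\to0$. By Lemma \ref{pot}(ii) and (\ref{ell}), $z_\infty$ is a critical point and $W(z_\infty)=E_\infty$. Integrating $W'$ from $z_\infty$ to $z$ and using (\ref{g}), we find
\[
W(z)-W(z_\infty)\ge\tfrac14\|\Delta(z-z_\infty)\|^2-C\|z-z_\infty\|^2 .
\]
Because $E$ is nonincreasing, (\ref{ell}) gives $E(t)-E_\infty\le\int_{t-1}^t(\ell+CY^2)\le C\ell(t-1)$. Finally, $w_t$ corresponds to $z_t-c\,\partial_kz$ in the moving frame, and $|\rho_z-\rho_\infty|\le C\|z-z_\infty\|$. Therefore
\[
\cD(t)\le C\big(K+P+\|\Delta(z-z_\infty)\|^2\big)\le C\big(\ell(t-1)+\ell(t)^{2\theta}\big)
\]
for a.e. large $t$. This proves (ii). It also shows that $E(t)\to W(z_\infty)$, so $W(z_\infty)\le E_0$.
\end{proof}

\subsection{The Critical Speed}

Now $M=\rho_*|\cO|$. Thus $\Gamma\ge0$ and $\big(p_*-p(\rho_z)\big)\int z\ge0$.

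\medskip
\begin{proof}[Proof of Theorem \ref{main}(iii)]
For $c\le c_*$,
\[
W(z)\ge\tfrac12\big(1-c^2/c_*^2\big)\|\Delta z\|^2+\Pi(z),\qquad\langle W'(z),z\rangle\ge\big(1-c^2/c_*^2\big)\|\Delta z\|^2+4\Pi(z).
\]
So $0$ is the only critical point. The infimum defining $E_*$ is attained, and hence it is positive. If $c<c_*$, then $W(z)$, $G^2$ and $\|\Delta z\|^2$ are comparable on $\cK_d$. For small $\tau$ we then have $\frac12E\le L\le2E\le CY^2$. Now (\ref{Lyap}) gives $E(t)\le4E_0e^{-at}$, and $\cD\le CE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Take $d$ from Lemma \ref{pot} with $E_1=0$. The critical set in $\cK_d$ is compact, and $W$ is locally constant on it by Lemma \ref{LS}. So there are finitely many critical values, and the negative ones are at most $-e_*/2$ for some $e_*>0$. If $E_0<0$, then
\[
-\tfrac12\|\partial_tw_\infty\|^2=-\tfrac12c^2\|\partial_kz_\infty\|^2\le W(z_\infty)\le-\tfrac12e_* .
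\]

Since $c>c_*$, there is $\zeta\in C_c^\infty(\Omega)$ with $\|\Delta\zeta\|<c\|\partial_k\zeta\|$. Let $\bar\zeta$ denote the average of $\zeta$ over the orbits of $\cR_\theta$. Subtracting $\bar\zeta$ preserves this inequality, so we may assume $\int\zeta=0$. The data $\rho_0=\rho_*$, $v_0=0$, $z_1=0$, $z_0=\tau\zeta$ have mass $\rho_*|\cO|$. Their energy $W(\tau\zeta)$ is negative for all small $\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(v)]
Let $z\ne0$ be a critical point and $\mu=\beta\|\nabla z\|^2$. Testing $W'(z)=0$ with $\bar z$ gives
\[
\|\Delta\bar z\|^2+\mu\|\nabla\bar z\|^2+\big(p_*-p(\rho_z)\big)\textstyle\int z=0 .
\]
So $\bar z=0$ and $\rho_z=\rho_*$. Hence (\ref{eig}) holds, and $W(z)=-\mu^2/(4\beta)$.

Let $T_\mu=A+c^2\partial_k^2-\mu\Delta$. Its kernel has finite dimension, and its elements have zero orbit average. The sphere $\{\zeta\in\ker T_\mu:\beta\|\nabla\zeta\|^2=\mu\}$ consists of critical points. A vector $\zeta$ is in the kernel of $W''(z)$ exactly when
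\[
T_\mu\zeta-2\beta(\nabla z,\nabla\zeta)\Delta z+\Gamma''(|\cO|)\textstyle\int\zeta=0 .
\]
Testing with $\bar\zeta$ gives $\bar\zeta=0$. Testing with $z$ then gives $(\nabla z,\nabla\zeta)=0$, so $T_\mu\zeta=0$. Thus the kernel of $W''(z)$ is the tangent space of the sphere. By Lemma \ref{LS}, $\theta=\frac12$ at every critical point of negative energy, and the proof of (ii) gives exponential decay.

The largest eigenvalue is
\[
\mu_1=\max_{\zeta\neq0}\frac{c^2\|\partial_k\zeta\|^2-\|\Delta\zeta\|^2}{\|\nabla\zeta\|^2}.
\]
By (\ref{cstar}) it is at most $C(c^2-c_*^2)$. Inserting a minimizer of (\ref{cstar}) gives the matching lower bound. The last claim holds because the eigenvalues are discrete and $W(z_\infty)\le E_0$.
\end{proof}

\subsection{Existence of Weak Solutions}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Fix $E_1\in(E_0,E_*)$.

\step{E-I}{The approximate system.} We work in a fixed box $B=\Sigma\times(-h,h_1)$, with parameters $\varepsilon,\delta>0$. Let $\gamma_1=\gamma+5$, $p_\delta=p+\delta\rho^{\gamma_1}$ and $H_\delta=H+\delta\rho^{\gamma_1}/(\gamma_1-1)$. Let $\alpha=1$ in $\cO_z$ and $\alpha=\delta$ in $B\setminus\cO_z$. Define $\cF_\delta$ like $\cF$, but integrated over $B$, with $p_\delta$ for $p$, and with $\sigma$ and $\eta$ multiplied by $\alpha$. Set
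\[
\cS_\delta(\zeta)=\cS(\zeta)-\delta(\Delta^2z,\Delta^2\zeta)-\delta(\nabla\Delta z_t,\nabla\Delta\zeta).
\]
We seek $\rho$ and $v$ on $B$, with $v$ tangent to $\partial B$, and $z(t)\in H_0^4(\Omega)$, such that
\begin{gather}
\rho_t+\dv(\rho v)=\varepsilon\Delta\rho\ \text{ in }B,\qquad\partial_{\mathbf n}\rho=0\ \text{ on }\partial B,\label{a1}\\
\int\Big(\cF_\delta(\varphi)+\cS_\delta(\zeta)-\varepsilon\int_B(\nabla\rho\cdot\nabla v)\cdot\varphi-\frac1\varepsilon\big(v\cdot N-z_t,\ \varphi\cdot N-\zeta\big)\Big)dt=\text{initial terms}.\label{a2}
\end{gather}
The initial terms are as in (\ref{mom}), and $v\cdot N$ and $\varphi\cdot N$ are evaluated on the graph. The energy and its inequality are
\begin{gather}
E_\delta=\int_B\big(\tfrac12\rho|v|^2+H_\delta(\rho)\big)+\tfrac12\|z_t\|^2+W(z)-V(z)H(\rho_z)+\tfrac\delta2\|\Delta^2z\|^2,\notag\\
\int\vartheta\Big(\int_B\alpha\big(\sigma(v):\epsilon(v)+\eta|v|^2\big)+\delta\|\nabla\Delta z_t\|^2+\frac1\varepsilon\|v\cdot N-z_t\|^2\Big)dt\le\int\vartheta'E_\delta\,dt+\vartheta(0)E_\delta(0),\label{a3}
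\end{gather}
for smooth $\vartheta(t)\ge0$ with compact support. Note that $\Gamma(V)-VH(M/V)$ is affine in $V$.

Choose $z_0^\delta,z_1^\delta\in C_c^\infty(\Omega)$ and $\rho_0^\delta,v_0^\delta\in C_c^\infty(\cO_{z_0^\delta})$, with $\rho_0^\delta\ge0$ of mass $M$. We require $(z_0^\delta,z_1^\delta,\rho_0^\delta,\sqrt{\rho_0^\delta}\,v_0^\delta)$ to converge to the given data in $H^2\times L^2\times L^\gamma\times L^2$, so slowly that $E_\delta(0)\to E_0$. In (\ref{a1}) we start from $\rho_0^\delta+\varepsilon$. For small parameters, $E_\delta(0)<E_1$.

By Lemma \ref{pot}(i), the bound $E_\delta\le E_1$ implies $\|\Delta z\|\le C_1$, with $C_1$ independent of $h_1$, $\varepsilon$ and $\delta$. Choose $h_1$ so that this forces $z<h_1-1$. Choose $d\le1/C_1$ with $\{z\ge-h:W\le E_1\}\subset\cK_{2d}$. Fix a smooth $\chi(x_3)$ that equals $1$ on $[-h+d/2,h_1-1/2]$ and vanishes near $-h$ and $h_1$.

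We solve (\ref{a1})--(\ref{a2}) by the Galerkin scheme of \cite[Section 2]{FNP}; see \cite[Chapter 3]{FN} for tangent fields. The Galerkin spaces for $v$ and $z$ consist of smooth functions and contain the initial data. Reflection across $x_3=-h$ and $x_3=h_1$ removes the edges of $B$ from (\ref{a1}), so we use velocity fields that remain smooth under this reflection. The new terms are locally Lipschitz functions of the finite dimensional unknown $(v,z,z_t)$, so the contraction argument is unchanged. Testing with $(v,z_t)$ gives (\ref{a3}).

We follow each solution up to the first time $T\le\infty$ at which $\min z=-h+d$. The energy bound makes the functions $z$ equicontinuous in $(t,y)$, so these times are bounded below. In each limit we pass to a subsequence along which they converge, and we work on compact subintervals of the limiting interval $[0,T)$. If $T<\infty$, the limit satisfies $\min z(t)\to-h+d$ as $t\to T$.

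Let the Galerkin dimension $n$ tend to infinity. As in \cite{FNP}, $\rho_n$ is bounded in $L^{\gamma_1+1}$ and converges in $L^{\gamma_1}$, $\nabla\rho_n$ converges in $L^2$, and $v_n$, $\rho_nv_n$ and $\rho_nv_n\otimes v_n$ converge weakly to the expected limits. Also $z_n\to z$ in $C_tC^2$. Taking $\varphi=0$ and using the $H^3$ bound on $\partial_tz_n$, we get $\partial_tz_n\to z_t$ in $L^2L^2$. Traces on the graphs converge weakly, because
\begin{equation}\label{tr}
\|v(\cdot,z)-v(\cdot,\tilde z)\|_{L^r(\Sigma)}\le\|z-\tilde z\|_\infty^{1-1/r}\|\partial_3v\|_{L^r(B)} .
\end{equation}
So (\ref{a2}) holds in the limit. Comparing the pairs $(0,\vartheta z_n)$ and $(0,\vartheta z)$ shows that $z_n\to z$ in $L^2H^4$. Hence (\ref{a3}) also holds in the limit.

By density, (\ref{a2}) holds for all \emph{regular} pairs. These are the pairs that vanish near $t=T$ and satisfy $\varphi\in L^\infty W^{1,\infty}(B)$, $\varphi_t\in L^2L^\infty$, $\varphi\cdot\mathbf n=0$ on $\partial B$, $\zeta\in L^\infty H_0^4$ and $\zeta_t\in L^2H^3$. The penalty term vanishes for regular pairs of the form
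\begin{equation}\label{pair}
\varphi=\varphi^0+\chi(x_3)\,(X,\ \zeta+X\cdot\nabla z),\qquad\varphi^0=0\text{ on the graph},
\end{equation}
where $X(t,y)$ is smooth and tangent to $\partial\Sigma$.

We now let $\varepsilon\to0$ (the \emph{first limit}) and then $\delta\to0$ (the \emph{second limit}). Step (E-VI) shows that the first limit is global and satisfies (\ref{a1})--(\ref{a3}) without the $\varepsilon$-terms, for the pairs (\ref{pair}). It also shows that $v\cdot N=z_t$ and that $\rho=0$ above the graph. Steps (E-II)--(E-V) treat the two limits together, with index $j$, and use these facts only for the second.

\step{E-II}{Weak convergence.} The energy bound gives $z_j\to z$ uniformly and in $C_tW^{1,q}$ for $q<\infty$.

In the first limit, $v_j$ is bounded in $L^2H^1(B)$ by Korn's inequality. Multiplying (\ref{a1}) by $\rho_j$ bounds $\varepsilon^{1/2}\nabla\rho_j$ in $L^2$. Hence $\varepsilon\nabla\rho_j\to0$ in $L^2$ and $\varepsilon\nabla\rho_j\cdot\nabla v_j\to0$ in $L^1$.

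In the second limit, the viscous and drag terms above the graph are $O(\delta^{1/2})\|\varphi\|_{L^2H^1}$. In all other terms we may replace $v_j$ above the graph by $v_j\big(y,z_j-d(x_3-z_j)/(h+h_1)\big)$, since $\rho_j=0$ there. By Lemma \ref{korn}, the new $v_j$ is bounded in $L^2W^{1,r}(B)$ for $r<2$.

In both cases $v_j\rightharpoonup v$, and (\ref{tr}) gives $v\cdot N=z_t$. The continuity equation shows that $\rho_j\to\rho$ weakly in $L^\gamma$, uniformly in time. Thus $\rho_jv_j\rightharpoonup\rho v$, and the limit solves the continuity equation. By (\ref{a2}), $\int\rho_jv_j\cdot\varphi$ is equicontinuous in time for smooth $\varphi$ supported away from the graph of $z$. The graph is a null set at each time, and $\rho_jv_j$ is bounded in $L^\infty L^{2\gamma/(\gamma+1)}$. So $\rho_jv_j\to\rho v$ weakly in $L^{2\gamma/(\gamma+1)}$, uniformly in time. As $2\gamma/(\gamma+1)>6/5$, this space embeds compactly in $(W^{1,r})'$ for $r$ near $2$. Therefore $\rho_jv_j\otimes v_j\rightharpoonup\rho v\otimes v$ in $L^1$.

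\step{E-III}{The pressure is equi-integrable.} Let $\vartheta(t,x)\ge0$ be smooth, with compact support in time, and zero near the graph of $z$. In the second limit, let it also vanish above the graph. Test with $\zeta=0$ and $\varphi=\vartheta\,\cB(\rho_j^\varsigma)$, where $\cB$ now acts on $B$. We take $\varsigma=1$ in the first limit and $\varsigma>0$ small in the second. These fields are admissible by density, since each $\rho_j$ is in $L^{\gamma_1+1}$ on the support of $\vartheta$.

In the first limit, Lemma \ref{bog} and (\ref{a1}) bound $\varphi$ in $L^\infty W^{1,\gamma_1}$ and $\varphi_t$ in $L^2L^2$, while $\rho_j|v_j|^2$ is bounded in $L^1L^2$ and $\rho_jv_j$ in $L^2L^3$. In the second limit, Lemmas \ref{bog} and \ref{ren} bound $\varphi$ in $L^\infty W^{1,q_1}\cap L^\infty$ and $\varphi_t$ in $L^2L^{q_0}$, so (\ref{F}) applies. In both cases
\begin{equation}\label{pint}
\iint\vartheta\,p_\delta(\rho_j)\,\rho_j^\varsigma\le C(\vartheta).
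\end{equation}

Near the graph we use a boundary layer test function, as in \cite{Ku,BS}. Let $s_j(t,x)$ be the coordinate $s$ of $\Phi^{-1}$ below the graph of $z_j$, and let $s_j=x_3-z_j$ above it. Then $\partial_3s_j$ is bounded above and below by positive constants, and $\nabla s_j$ is bounded in $L^\infty L^q$ for $q<\infty$. By (\ref{KD}), or by the $H^3$ bound in the first limit, $\partial_ts_j$ is bounded in $L^2L^q$ for $q<6$ on the set where $\rho_j\neq0$. For large $n$, take $\zeta=0$ and
\[
\varphi=\vartheta(t)\,\chi(x_3)\max\big(-1,\min(1,ns_j)\big)\,e_3 .
\]
Then $\dv\varphi\ge\vartheta\big(C^{-1}n\mathbf 1_{\{|s_j|<1/n\}}-C\big)$. The layer has measure $O(1/n)$. By H\"older's inequality, the norms of $\nabla\varphi$ in $L^\infty L^{q_1}$ and of $\varphi_t$ in $L^2L^{q_0}(\{\rho_j\ne0\})$ are $O(n^{1-\iota})$ for some $\iota>0$. Estimating as in (\ref{F}), we find
\[
\iint_{\{|s_j|<1/n\}}\vartheta\,p_\delta(\rho_j)\le Cn^{-\iota}.
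\]
Together with (\ref{pint}) and the $L^\infty L^1$ bound, this shows that $p_\delta(\rho_j)$ is equi-integrable.

\step{E-IV}{Strong convergence of the density.} This is the argument of Lions and Feireisl, applied on the open sets where $\alpha$ is constant. Bars denote weak limits.

In the first limit, Lemma \ref{flux} and the monotonicity of $p_\delta$ give $\overline{\rho\dv v}\ge\rho\dv v$ on both sides of the graph, hence a.e. in $B$. Multiply (\ref{a1}) by $1+\log\rho_j$, and compare with the equation for $\rho\log\rho$ given by Lemma \ref{ren}(i). We obtain
\[
\int_B\big(\overline{\rho\log\rho}-\rho\log\rho\big)(t)\le\int_0^t\!\!\int_B\big(\rho\dv v-\overline{\rho\dv v}\big)\le0 .
\]

In the second limit, let $T_n(\rho)$ be the usual smooth concave truncation of $\rho$ at height $n$. We have $|T_n(\rho_j)-T_n(\rho)|^{\gamma+1}\le(p(\rho_j)-p(\rho))(T_n(\rho_j)-T_n(\rho))$, as well as $\overline{p(\rho)}\ge p(\rho)$ and $\overline{T_n(\rho)}\le T_n(\rho)$. Apply Lemma \ref{flux} with cutoffs that exhaust the fluid region. Since $\dv v_j$ is bounded in $L^2L^2(\cO_{z_j})$,
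\[
\limsup_j\|T_n(\rho_j)-T_n(\rho)\|_{L^{\gamma+1}_{t,x}}^{\gamma+1}\le C\limsup_j\|T_n(\rho_j)-T_n(\rho)\|_{L^2_{t,x}} .
\]
So the left side is bounded uniformly in $n$, and Lemma \ref{ren}(ii) gives (W.ii). Lemma \ref{flux} also gives $\overline{T_n(\rho)\dv v}\ge\overline{T_n(\rho)}\dv v$. For $L_n(\rho)=\rho\int_1^\rho T_n(s)s^{-2}ds$, the renormalized equations then yield
\[
\int_B\big(\overline{L_n(\rho)}-L_n(\rho)\big)(t)\le\int_0^t\!\!\int_{\cO_z}\big(T_n(\rho)-\overline{T_n(\rho)}\big)\dv v .
\]
The first factor on the right tends to zero in $L^1$ as $n\to\infty$, and it is bounded in $L^{\gamma+1}$. So the right side tends to zero.

In both limits we conclude that $\overline{\rho\log\rho}=\rho\log\rho$, so $\rho_j\to\rho$ a.e. along a subsequence. By Step (E-III), $p_\delta(\rho_j)$ and $H_\delta(\rho_j)$ converge in $L^1$, and their artificial parts vanish in the second limit.

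\step{E-V}{Strong convergence of the plate.} For $\psi\in C_c^\infty(\Omega)$, the pair $(\chi\psi e_3,\psi)$ shows that $\int\rho_jv_j\cdot\chi\psi e_3+(\partial_tz_j,\psi)$ is equicontinuous in time. By Step (E-II), $(\partial_tz_j,\psi)$ converges uniformly. Moreover, $\partial_tz_j(t)$ lies in $a_j(t)$ times a fixed compact subset of $L^2(\Omega)$, with $a_j$ bounded in $L^2$ in time. This follows from the $H^3$ bound in the first limit, and from Lemma \ref{korn} in the second. Hence $\partial_tz_j\to z_t$ in $L^2L^2$.

We can now pass to the limit in (\ref{a2}). In the first limit, take a pair (\ref{pair}) with $\varphi^0=0$ near the graph of $z$, and replace $\nabla z$ by $\nabla z_j$ in it. The resulting fields converge in $L^\infty W^{1,\infty}$, and their time derivatives converge in $L^2L^\infty$, by interpolation with the $H^4$ and $H^3$ bounds. So (\ref{a2}) holds in the limit without the $\varepsilon$-terms. Multiplying $\varphi^0$ by $\min(1,(n|x_3-z|-1)_+)$ and letting $n\to\infty$ extends this to all pairs (\ref{pair}).

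In the second limit, take $\varphi$ as in (W.iii) with $X=0$, and redefine it above the graph of $z$ as $\chi\psi e_3$. For large $j$ it has the form (\ref{pair}). The $\delta$-terms in $\cS_\delta(\psi)$ are $O(\delta^{1/2})$. So (W.iii) holds for $X=0$.

Next use the pair $\varphi=\vartheta(t)\,x_3\chi(x_3)e_3$, $\zeta=\vartheta z_j$, with $\vartheta\ge0$ compactly supported in $(0,T)$. It has the form (\ref{pair}), and $\varphi$ does not depend on $j$. The same pair, with $z$ in place of $z_j$, is admissible for the limit. In the second limit this follows from Lemma \ref{test}(i), with $e=\vartheta\big(\widehat{x_3\chi}-\Lambda z\big)$. The artificial damping contributes $\frac\delta2\int\vartheta'\|\nabla\Delta z_j\|^2$. This term converges in the first limit. It is $O(\delta^{1/2})$ in the second, since $\|\nabla\Delta z_j\|^2\le\|\Delta z_j\|\|\Delta^2z_j\|$. All other terms converge, except possibly the elastic ones. Comparing the two identities therefore gives
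\[
\int\vartheta\big(\|\Delta z_j\|^2+\delta\|\Delta^2z_j\|^2\big)\to\int\vartheta\big(\|\Delta z\|^2+\delta\|\Delta^2z\|^2\big),
\]
with $\delta=0$ on the right in the second limit. By weak lower semicontinuity and the energy bound, $z_j\to z$ in $L^2H^4$ in the first limit, while in the second
\begin{equation}\label{strong}
z_j\to z\ \text{ in }L^2H^2,\qquad\delta^{1/2}\Delta^2z_j\to0\ \text{ in }L^2L^2 .
\end{equation}
In both cases the energies converge as distributions in time, and the dissipation is weakly lower semicontinuous. So (\ref{a3}) passes to the limit.

\step{E-VI}{End of the first limit.} Test the continuity equation with $\vartheta_n=\min(1,n(x_3-z)_+)$, as in \cite{FKNNS}. Let $B_n=\{0<x_3-z<1/n\}$. Since $z_t=v(y,z)\cdot N$ and $N$ is bounded,
\[
\frac d{dt}\int_B\rho\vartheta_n=n\int_{B_n}\rho\,\big(v(x)-v(y,z)\big)\cdot N\le C\|\rho\|_{L^2(B_n)}\|\partial_3v\|_{L^2(B_n)} .
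\]
The right side tends to zero in $L^1$ in time, and $\rho_0^\delta\vartheta_n(0)=0$. So $\rho=0$ above the graph. All the mass is then in $\cO_z$, and Jensen's inequality gives $W(z)\le E_\delta\le E_1$. Thus $z(t)\in\cK_{2d}$, which forces $T=\infty$.

\step{E-VII}{End of the second limit.} We have proved (W.i), (W.ii) and (W.iv). It remains to prove (W.iii) for $X\ne0$. Write $X=\sum_{i=1}^3g_ik_i$, where $k_1,k_2$ are the coordinate fields, $k_3=k$, and $g_1,g_2$ vanish near $\partial\Omega$. Let $\cR^i_\tau$ be the group of isometries generated by $k_i$, and let $D_i^\tau e=(e\circ\cR^i_\tau-e\circ\cR^i_{-\tau})/(2\tau)$.

Redefine $\varphi$ above the graph of $z$ as $\chi(X,\psi)$, and put $\varphi^0=\varphi-\chi(X,\psi)$. For fixed large $j$, use (\ref{pair}) with
\[
\zeta^\tau=\psi-\sum_ig_iD_i^\tau z_j,
\]
which lies in $H_0^4(\Omega)$ for small $\tau$. As $\tau\to0$, the fluid terms tend to $\cF_\delta(\varphi)$, and $\cS(\zeta^\tau)$ tends to $\cS(\psi-X\cdot\nabla z_j)$. To bound the $\delta$-terms, note that $D_i^\tau$ commutes with $\Delta$ and that
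\[
(g_ie,D_i^\tau e)=\frac1{2\tau}\int(g_i-g_i\circ\cR_\tau^i)\,e\,(e\circ\cR^i_\tau)=O(\|e\|^2).
\]
Apply this with $e=\Delta^2z_j$. The remaining terms contain at most three derivatives of $D_i^\tau z_j$. So, uniformly in $\tau$, the $\delta$-terms are bounded by
\[
C\delta\int\big(\|\Delta^2z_j\|+\|\nabla\Delta\partial_tz_j\|\big)\big(1+\|\Delta^2z_j\|\big)\,dt .
\]
This tends to zero as $j\to\infty$, by (\ref{a3}) and (\ref{strong}). With the convention in (W.iii), $\cS(\psi-X\cdot\nabla z_j)$ involves only $\partial_tz_j$ and at most two spatial derivatives of $z_j$. It converges by Step (E-V). This proves (W.iii), and with it Theorem \ref{main}.
\end{proof}

\section{Appendix}

We record the known results used above.

\begin{lemma}[Bogovskii operator \cite{GHH}]\label{bog}
Let $Q$ be $\cO$ or $B$. There are $\chi_0\in C_c^\infty(Q)$ with $\int\chi_0=1$ and a linear map $\cB:C_c^\infty(Q)\to C_c^\infty(Q)^3$ such that $\dv\cB e=e-\chi_0\int e$. For $1<q<\infty$, it extends boundedly from $L^q$ to $W_0^{1,q}$, and from $(W^{1,q'}(Q))'$ to $L^q$.
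\end{lemma}

The result in \cite{GHH} is for bounded Lipschitz domains. For the channel, cover the torus by four open period cells, and take a subordinate partition of unity $\theta_i$. Choose $\chi_0$ supported in the intersection of the four boxes, and set $\cB e=\sum_i\cB_i(\theta_ie-\chi_0\int\theta_ie)$, where $\cB_i$ is the operator of the $i$-th box.

\begin{lemma}[\L ojasiewicz--Simon inequality \cite{Si,Chi}]\label{LS}
Let $W$ be real analytic near a critical point $z$ in a Hilbert space, and let $W''(z)$ be a compact perturbation of an isomorphism onto the dual space. Then there are $\theta\in(0,\frac12]$ and $C$ such that $|W(\zeta)-W(z)|^{1-\theta}\le C\|W'(\zeta)\|$ for $\zeta$ near $z$. If $\ker W''(z)$ is the tangent space at $z$ of a smooth manifold of critical points, one can take $\theta=\frac12$.
\end{lemma}

\begin{lemma}[Renormalization \cite{FNP}, {\cite[Lemma 3.8]{FN}}]\label{ren}
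\textbf{(i)} A distributional solution of the continuity equation with $\rho\in L^2L^2$ and $v\in L^2H^1$ is a renormalized solution.

\noindent\textbf{(ii)} Let $(\rho_j,v_j)$ be renormalized solutions, with $\rho_j\rightharpoonup\rho$ in $L^1$ and $(v_j,\nabla v_j)\rightharpoonup(v,\nabla v)$ in $L^r$, $r>1$. Suppose that $\sup_n\limsup_j\|T_n(\rho_j)-T_n(\rho)\|_{L^q_{t,x}}<\infty$ for some $q$ with $1/q+1/r<1$. Then $(\rho,v)$ is a renormalized solution.
\end{lemma}

We apply this lemma in a neighborhood of $\overline B$, extending $\rho$ by zero and $v$ as a Sobolev function.

\begin{lemma}[Effective viscous flux \cite{Li}, {\cite[Lemmas 3.2, 4.2]{FNP}}]\label{flux}
Consider either the limit $\varepsilon\to0$ with $b(\rho)=\rho$, or the limit $\delta\to0$ with $b=T_n$. Let $\rho_j$ solve (\ref{a1}) in the first case, and the renormalized continuity equation in the second. Suppose that, in an open space-time set, the corresponding momentum equation holds with constant viscosities $\alpha\nu$ and $\alpha\lambda$. Suppose also that the energy bounds, the $L^2H^1$ bound on $v_j$ and (\ref{pint}) hold locally there. Then, for every smooth $\vartheta$ with compact support in that set,
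\[
\lim_j\iint\vartheta\,\big(p_\delta(\rho_j)-\alpha(2\nu+\lambda)\dv v_j\big)\big(b(\rho_j)-\overline{b(\rho)}\big)=0 .
\]
\end{lemma}

The proof in \cite{FNP} tests the momentum equation with $\vartheta\nabla\Delta^{-1}b(\rho_j)$, so it is local. These fields converge strongly in every $L^q$ with $q<\infty$, so our lower order terms $\eta v_j$ and $2\rho_jv_j\cdot\nabla\bU$ pass to the limit. The local $H^1$ bound on $v_j$ follows from Korn's inequality on balls.

\end{document}
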